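\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\pp}{{\mathfrak p}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\HH}{{\rm H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{NotationAssumption}[theorem]{Notation and Assumptions}
\numberwithin{equation}{section}

\begin{document}

\title[B\"uchi's and Hensley's problems for function fields]{A short solution of B\"uchi's and Hensley's problems for function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hensley's problem asks how often the quantity $(\nu+c)^r-a$, with $a\ne0$, can be an $r$-th power as $c$ runs through the constants. The case $r=2$ is a form of B\"uchi's problem. Over a function field of genus $g$, Shlapentokh and Vidaux solved the problem for every $r$ in characteristic zero, and for $r=2$ in characteristic $p\geq312g+169$.

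We derive both of their theorems from one short count based on the Riemann--Hurwitz formula. The proof differentiates nothing, compares no orders of poles, and does not rely on the polynomial case. It needs at most $4rg+8r+4$ values of $c$, and for $r=2$ it applies as soon as $p\geq8g+20$.
\end{abstract}

\maketitle

AMS Subject Classification: 11D41, 11R58, 11U05

\section{Introduction}

In the 1970's J. R. B\"uchi, looking for a stronger form of the undecidability of Hilbert's Tenth Problem, was led to a question about integer squares (see Lipshitz \cite{Lipshitz}). For a ring of functions $R$, his question $\mathbf{B^2}(R)$ reads:

\medskip
\noindent\emph{If a long enough sequence of squares in $R$, not all constant, has all its second differences equal to $2$, must it consist of consecutive squares $\nu^2,(\nu+1)^2,(\nu+2)^2,\dots$?}
\medskip

When $2$ is invertible, the sequences with second difference $2$ are exactly the sequences $(\nu+n)^2-a$. Allowing any exponent $r\geq2$, one arrives at Hensley's Problem $\mathbf{HP^r}(R)$:

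\medskip
\noindent\emph{Is there an $M$ such that, whenever $\nu,a\in R$ and $(\nu+n)^r-a$ is an $r$-th power for $M$ values of $n$, not all these powers being constant, we have $a=0$?}
\medskip

Vojta \cite{Vojta} solved $\mathbf{B^2}$ for function fields of characteristic zero. Pheidas and Vidaux \cite{PV} treated rational function fields by differentiating the equations, a method which also works in large positive characteristic. There one meets non-trivial solutions, found by Pasten, which come from the Frobenius map. In 2010 Pasten \cite{Pasten10} solved $\mathbf{HP^r}$ for polynomial rings of characteristic zero, and Shlapentokh and Vidaux \cite{SV} then proved the two theorems on function fields that are the subject of this paper.

Hensley's Problem for function fields was taken up again by Wang \cite{Wang}. The more general problem in which $(\nu+n)^r-a$ is replaced by any monic polynomial in $n$ was solved in characteristic zero by Pasten \cite{Pasten11,Pasten13}, and studied further by An, Huang and Wang \cite{AHW} and by Pasten and Wang \cite{PW}.

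Our statements use the following notation.

\begin{notation}
\begin{enumerate}
\item $K$ is a function field in one variable, $F$ is its field of constants (so $F$ is algebraically closed in $K$), and $g$ is its genus.
\item For an integer $r\geq2$ we put
$$
N(r)=\frac{r}{r-1}\,(2rg+4r+2).
$$
Thus $N(r)\leq4rg+8r+4$ and $N(2)=8g+20$.
\end{enumerate}
\end{notation}

\begin{theorem}\label{main}
Suppose that $K$ has characteristic $0$ and that $M\geq N(r)$. Let $c_0,\dots,c_{M-1}\in F$ be distinct. If $a,\nu,x_0,\dots,x_{M-1}\in K$ satisfy
$$
x_n^r=(\nu+c_n)^r-a,\qquad n=0,\dots,M-1,
$$
and some $x_n$ lies outside $F$, then $a=0$.
\end{theorem}

\begin{theorem}\label{main2}
Suppose that $K$ has characteristic $p\geq N(2)$ and that $M\geq N(2)$. Let $a,\nu,x_0,\dots,x_{M-1}\in K$, with some $x_n$ outside $F$. Then the equations
\begin{equation}\label{squares}
x_n^2=(\nu+n)^2-a,\qquad n=0,\dots,M-1,
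\end{equation}
hold exactly in the following two cases:
\begin{enumerate}
\item $a=0$ and $x_n=\pm(\nu+n)$ for each $n$;
\item for some $f\in K$ and some $q=p^s$ with $s\geq1$, we have
$$
\nu=\frac{f^q+f}{2},\quad a=\left(\frac{f^q-f}{2}\right)^2,\quad\text{and}\quad x_n=\pm(f+n)^{\frac{q+1}{2}}\ \text{ for each }n.
$$
\end{enumerate}
\end{theorem}

\begin{remark}
These are Theorems 1.3 and 1.4 of \cite{SV}, with $N(r)$ in place of the larger bound
$$
r^2\ell\left[\left(8r+4+\frac{3r}{r-1}\right)g+4r+2+\frac{2r}{r-1}\right]+1,\qquad \ell\in\{3,r+1\}.
$$
In Theorem \ref{main2} we have written out the signs and the values of $\nu$ and $a$, which are implicit in \cite{SV}.
\end{remark}

For the proof we adjoin an $r$-th root $b$ of $a$ and look at the function $f=\nu-b$. Away from the zeros and poles of $a$, the extension $K(b)/K$ is unramified, whereas every zero of every $f+c_n$ is multiple. For large $M$ these two facts contradict the Riemann--Hurwitz formula, provided that $b$ is chosen so as to make the height of $f$ largest.

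The closest earlier arguments are both due to Pasten. In \cite{Pasten11} he applies the Riemann--Hurwitz formula to the two projections of the curve defined by a root of the polynomial, and we use this idea. In \cite[Theorem 1.6]{Pasten17} he covers the case where $r=2$, the characteristic is positive and $a$ is already a square in $K$, with the better bound $4g+12$. That proof extracts $p$-th roots from two functions and counts the multiple values of the one of larger height (see the account of the method in Daans \cite[Section 3]{Daans}). We use these devices too.

What we add is that a single set, the zeros and poles of $a$, carries both the ramification of $K(b)/K$ and the exceptions to the count, and that the maximal choice of $f$ bounds the size of this set at once. The whole problem then comes down to the inequalities \eqref{chain}. Compared with \cite{SV}, this removes the estimates for derivatives and poles, the auxiliary function given by Riemann--Roch, the study of common zeros, the differential equation, and the final appeal to \cite{Pasten10}. Compared with \cite{Pasten11}, whose theorem is more general, it removes the divisor on a surface with its components and singular points, the discriminant estimate, and the separate treatment of constant factors. We cite \cite{Wang,AHW,PW} for their results only, and have not compared their proofs with ours in detail.

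\section{Technical preliminaries}

\begin{NotationAssumption}\label{conventions}
\begin{enumerate}
\item\label{closed} We take $F$ to be algebraically closed. Indeed, passing from $K$ to $K\bar F$ keeps non-constant elements non-constant and does not increase the genus \cite[Chapter V, Theorem 5]{Chevalley}. The only conclusion affected is the assertion $f\in K$ in Theorem \ref{main2}, to which we return at the end of its proof.
\item For a function field $E$ over $F$ of genus $g_E$ and a finite set $S$ of primes of $E$, we write
$$
\chi_E(S)=2g_E-2+|S|.
$$
If $L$ is a finite extension of $E$, then $S_L$ is the set of primes of $L$ lying above $S$.
\item The \emph{height} $\HH_E(x)$ of $x\in E$ is the degree of its pole divisor. It is zero exactly when $x\in F$.
\item An element $x\in E\setminus F$ is \emph{separating} if $E/F(x)$ is separable. This is automatic in characteristic $0$. In characteristic $p$ it means that $x$ is not a $p$-th power in $E$ \cite[Proposition 3.10.2]{St}.
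\end{enumerate}
\end{NotationAssumption}

We use the usual rules for heights (see \cite[Sections 1.4 and 3.1]{St}). If $x\notin F$, then $\HH_E(x)=[E:F(x)]$, and for each $c\in F$ this is the number of zeros of $x+c$, counted with multiplicity. Moreover, for $x,y\in E$, $c\in F\setminus\{0\}$ and $k\geq1$,
\begin{gather*}
\HH_E(x-y)\leq\HH_E(x)+\HH_E(y),\qquad \HH_E(cx^k)=k\HH_E(x),\\
\HH_L(x)=[L:E]\,\HH_E(x).
\end{gather*}
Our only other tool is the Riemann--Hurwitz formula, in the following form.

\begin{lemma}\label{RH}
Let $L/E$ be a finite separable extension of function fields over $F$, and let $S$ be a finite set of primes of $E$. Then
$$
\chi_L(S_L)\geq[L:E]\,\chi_E(S),
$$
with equality if $L/E$ is tame and unramified outside $S$.
\end{lemma}

\begin{proof}
Let $e(\pp)$ be the ramification index over $E$ of a prime $\pp$ of $L$. The Riemann--Hurwitz formula \cite[Theorems 3.4.13 and 3.5.1]{St} gives
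$$
2g_L-2\geq[L:E](2g_E-2)+\sum_{\pp\in S_L}(e(\pp)-1),
$$
with equality in the case stated. The sum equals $[L:E]\,|S|-|S_L|$.
\end{proof}

\section{Intermediate Theorem}

Both of our theorems will be read off from the next one.

\begin{theorem}\label{count}
Suppose that the characteristic does not divide $r$. Let $L=K(b)$, where $b^r=a\in K\setminus\{0\}$, and let $\nu\in L$. Among the elements $\nu-\zeta b$ with $\zeta^r=1$, let $f$ be one of largest height, and suppose that $f$ is separating in $L$. If $c_0,\dots,c_{M-1}\in F$ are distinct and each $(\nu+c_n)^r-a$ is an $r$-th power in $L$, then $M<N(r)$.
\end{theorem}

\begin{proof}
Multiplying $b$ by a root of unity, we may assume that $f=\nu-b$. Put $d=\HH_L(f)\geq1$ and $m=[L:K]$, and let $S$ be the set of zeros and poles of $a$ in $K$. The extension $L/K$ is cyclic of degree dividing $r$, hence tame. It is unramified outside $S$, since there the reduction of $X^r-a$ has distinct roots.

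We first bound $S$. For an $r$-th root of unity $\zeta\ne1$, the element $(1-\zeta)b=(\nu-\zeta b)-f$ is a difference of two elements of height at most $d$. Hence $\HH_L(b)\leq2d$, and
\begin{equation}\label{small}
m|S|\leq2m\HH_K(a)=2\HH_L(a)=2r\HH_L(b)\leq4rd.
\end{equation}

Next, let $Z$ be the set of primes of $L$ at which some $f+c_n$ vanishes. Suppose that $\pp\notin S_L$ is a zero of $f+c_n$. Since $b$ is a unit at $\pp$, so is every factor but the first in
$$
(\nu+c_n)^r-a=(f+c_n)\prod_{\zeta^r=1,\ \zeta\ne1}\bigl(f+c_n+(1-\zeta)b\bigr).
$$
The left-hand side is an $r$-th power, so $r$ divides $\ord_\pp(f+c_n)$. Thus each $f+c_n$ has at most $d/r$ distinct zeros outside $S_L$, and
\begin{equation}\label{few}
|Z|\leq|S_L|+\frac{Md}{r}.
\end{equation}

The set $Z$ consists of all the primes above $M$ primes of $F(f)$, a field of genus $0$ over which $L$ is separable of degree $d$. Using in turn Lemma \ref{RH} for $L/F(f)$, Inequality \eqref{few}, and Lemma \ref{RH} for $L/K$, we obtain
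\begin{equation}\label{chain}
(M-2)d\ \leq\ \chi_L(Z)\ \leq\ \chi_L(S_L)+\frac{Md}{r}\ =\ m\chi_K(S)+\frac{Md}{r}.
\end{equation}
Since $m\leq r$, Inequality \eqref{small} gives $m\chi_K(S)<2rg+4rd\leq(2rg+4r)d$. Dividing \eqref{chain} by $d$, we get
$$
M\left(1-\frac1r\right)<2rg+4r+2,
$$
that is, $M<N(r)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose that $a\ne0$, and let $b$ be an $r$-th root of $a$. As $M\geq N(r)$, the element $f$ of Theorem \ref{count} is not separating, which in characteristic $0$ means that it is constant. By the maximality of its height, all the $\nu-\zeta b$ are constant. Then so is every
$$
x_n^r=\prod_{\zeta^r=1}(\nu-\zeta b+c_n),
$$
and hence every $x_n$, contrary to the hypothesis. \qed

\section{Proof of Theorem \ref{main2}}

Note that $p$ is odd, and that $(f+n)^q=f^q+n$ whenever $n$ is an integer and $q$ is a power of $p$. For $\nu$ and $a$ as in Case (2), this gives
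$$
(\nu+n)^2-a=(f+n)(f^q+n)=(f+n)^{q+1}.
$$
So for such $\nu$ and $a$, Equations \eqref{squares} are equivalent to the stated formula for the $x_n$. The same is clearly true when $a=0$. It remains to show that if \eqref{squares} holds and $a\ne0$, then $\nu$ and $a$ are as in Case (2).

Let $b^2=a$ and $L=K(b)$, and put $f_1=\nu-b$ and $f_2=\nu+b$. These elements are distinct, and they are not both constant because $x_n^2=(f_1+n)(f_2+n)$. Write
$$
f_i=h_i^{q_i},\qquad h_i\in L,
$$
where $q_i=1$ if $f_i$ is constant, and otherwise $q_i$ is the largest power of $p$ for which this is possible (such powers are bounded by $\HH_L(f_i)$). Each $h_i$ is either constant or separating, so one of largest height is separating. Since
$$
x_n^2=(h_1+n)^{q_1}(h_2+n)^{q_2}
$$
and the $q_i$ are odd, each of the products
$$
(h_1+n)(h_2+n)=(\mu+n)^2-\beta^2,\quad\text{where }\ \mu=\frac{h_1+h_2}{2},\ \ \beta=\frac{h_2-h_1}{2},
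$$
is a square in $L$ (possibly zero).

We have $L=K(\beta)$ and $\beta^2\in K$. This is clear if $L=K$. Otherwise the non-trivial automorphism $\sigma$ of $L/K$ exchanges $f_1$ and $f_2$. Then $q_1=q_2$, and $\sigma$ exchanges $h_1$ and $h_2$ because $p$-th roots are unique. So $\sigma\beta=-\beta\ne0$, as required.

If $\beta$ were non-zero, Theorem \ref{count} would apply with $r=2$, with $\mu,\beta$ in place of $\nu,b$, and with the $N(2)$ distinct constants $0,1,\dots,N(2)-1$. It would give $N(2)<N(2)$. Hence $h_1=h_2$. As $f_1\ne f_2$, it follows that
$$
\{\nu-b,\ \nu+b\}=\{f,\ f^q\}
$$
for some non-constant $f$ and some $q=p^s$ with $s\geq1$. These are the values of $\nu$ and $a=b^2$ in Case (2).

Finally, let $K$ denote again the original field, before the extension of constants made in Item \eqref{closed} of \ref{conventions}. The polynomial $(X-\nu)^2-a\in K[X]$ has the distinct roots $f$ and $f^q$. If $f$ were not in $K$, an automorphism $\tau$ of $K(f)/K$ would exchange them, and we would have
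$$
f=\tau(f^q)=(\tau f)^q=f^{q^2}.
$$
This is impossible for a non-constant $f$. Therefore $f\in K$. \qed

\end{document}
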